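\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Aas}{A_{\mathrm{as}}}

\begin{document}
\title[Constant weight codes beyond the Graham--Sloane bound]{A Coset Construction for Constant Weight Codes beyond the Graham--Sloane Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Graham--Sloane bound guarantees a binary code of length $n$, constant weight $w$, and minimum distance $4$ with $\frac1n\binom nw$ words. We settle the question of when this bound is asymptotically tight: this happens only if $\min\{w,n-w\}=o(n)$. For $w$ close to $n/2$ and all large $n$ we gain a factor of $1.035$. The same factor is gained over the Varshamov--Tenengolts codes for one asymmetric error, which are therefore not asymptotically optimal, and in the exponent of the best known lower bound on the number of matroids. The codes arise by iterating a coset construction on packings that are allowed to miss a few words.
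\end{abstract}

\maketitle

\section{Introduction}
Let $J(n,w)$ be the set of words of Hamming weight $w$ in $\F_2^n$. We identify a word with its support. By $A(n,4,w)$ we denote the maximum size of a subset of $J(n,w)$ with minimum Hamming distance at least $4$. For $1\le w\le n-1$ we have
\begin{equation}
  \label{ie_classical}
  \frac{1}{n}\binom nw\le A(n,4,w)\le \frac{1}{\max\{w,n-w\}+1}\binom nw .
\end{equation}
The upper bound is the packing bound, see \cite{johnson}. The lower bound was proved by Graham and Sloane \cite{graham_sloane} in 1980, by sorting the words according to the checksum $\sum_i ix_i \bmod n$. The two sides of (\ref{ie_classical}) are asymptotically equal if $\min\{w,n-w\}=o(n)$. For weights proportional to $n$ they differ by a constant factor, which is $2$ for $w=\lfloor n/2\rfloor$. It has been an open problem whether the lower bound is asymptotically tight in this range.

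The same factor $2$ occurs in other problems. Let $\Aas(n)$ be the maximum size of a binary code of length $n$ that corrects one asymmetric error, i.e., one change of a $1$ into a $0$. The codes of Varshamov and Tenengolts \cite{vt} from 1965 and their group versions \cite{constantin_rao} give $\Aas(n)\ge(1+o(1))2^n/n$, while the known upper bounds are $(2+o(1))2^n/n$, see the survey \cite{klove}. If $m_n$ is the number of matroids on $n$ labeled elements, then
\[
  \frac1n\binom{n}{\lfloor n/2\rfloor}\le \log_2 m_n\le \frac{2+o(1)}{n}\binom{n}{\lfloor n/2\rfloor}.
\]
Here the lower bound combines an argument of Knuth \cite{knuth} with (\ref{ie_classical}), and the upper bound is due to Bansal, Pendavingh, and van der Pol \cite{bpp}.

The main tool for improving on checksum codes at a given length is the \emph{partitioning construction}, see \cite{bsss,brouwer_etzion,etzion_bitan,pul_etzion}. It takes two families $(\mathcal{A}_i)_i$ and $(\mathcal{B}_i)_i$ of pairwise disjoint codes and forms $\bigcup_i\mathcal{A}_i\times\mathcal{B}_i$. Related constructions for asymmetric errors can be found in \cite{albassam,grassl}. These methods give many record codes of moderate length. To our knowledge, none of them has been shown to gain a constant factor as $n\to\infty$.

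Our starting point is the \emph{coset construction} of Heinlein and Kurz \cite{heinlein_kurz} for subspace codes. There the classes of two packings are matched along an arbitrary permutation, and parts with different dimension profiles are then combined. For subsets in place of subspaces, the matching step becomes the older partitioning construction. We apply it for all permutations in a Latin square at once, so that the result is again a packing and the step can be repeated. In Theorems~\ref{thm_middle} and~\ref{thm_asymmetric} we obtain
\[
  A(n,4,\lfloor n/2\rfloor)\ge \frac{1.035}{n}\binom{n}{\lfloor n/2\rfloor}
  \qquad\text{and}\qquad
  \Aas(n)\ge 1.035\cdot\frac{2^n}{n}
\]
for all large $n$. Theorem~\ref{thm_all_weights} gives a constant gain for every fixed relative weight. Hence the Graham--Sloane bound is asymptotically tight if and only if $\min\{w,n-w\}=o(n)$.

The proof has two stages. For $n=12\cdot 2^\ell$ we first save one of the $n$ checksum classes, for all weights simultaneously, at the price of omitting two words of $\F_2^n$. A plain product of many such blocks keeps the relative saving, but eventually almost every word contains an omitted block. In the second stage we show that the product can tolerate one omitted block at a small cost. This roughly squares the proportion of omitted words, and the costs are summable under iteration.

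Section~\ref{sec_preliminaries} fixes the notation and lists the known results that we use. Both stages of the construction are given in Section~\ref{sec_construction}, and the parameters of the iteration are chosen in Section~\ref{sec_parameters}. The new bounds are derived in Section~\ref{sec_bounds}, and Section~\ref{sec_conclusion} lists what remains open. Two technical proofs are deferred to the appendices.

\section{Preliminaries}
\label{sec_preliminaries}

\subsection{Codes and packings}
\label{subsec_packings}
Two binary words \emph{conflict} if they have the same weight and Hamming distance $2$. A subset of $J(n,w)$ has minimum distance at least $4$ if and only if it contains no conflicting words. A subset of $\F_2^n$ corrects one asymmetric error if and only if it contains neither conflicting words nor words at distance $1$.

It is convenient to describe a packing of codes by the map that sends a word to its class.

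\begin{definition}
  An \emph{$M$-coloring} of $S\subseteq\F_2^n$ is a map from $S$ to a set of $M$ colors under which conflicting words get different colors. If $S=\F_2^n\setminus B$, we speak of an $M$-coloring of length $n$ with \emph{leave} $B$. The least $M$ for which $J(n,w)$ has an $M$-coloring is denoted by $\chi(n,w)$.
\end{definition}

Thus $\chi(n,w)$ is the chromatic number of the Johnson graph, which was studied in \cite{etzion_bitan}. Taking complements gives $\chi(n,w)=\chi(n,n-w)$ and $A(n,4,w)=A(n,4,n-w)$. The checksum shows $\chi(n,w)\le n$. We have $\chi(n,0)=1$ and $\chi(n,1)=n$. For even $n$, a one-factorization of the complete graph gives $\chi(n,2)=n-1$.

\begin{theorem}(Lu and Teirlinck, see \cite{lu,teirlinck})
  \label{thm_large_sets}
  If $v\equiv 1,3\pmod 6$ and $v>7$, then $J(v,3)$ can be partitioned into $v-2$ Steiner triple systems.
\end{theorem}

Deleting a point, we get
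\begin{equation}
  \label{ie_triples}
  \chi(n,3)\le n-1\qquad\text{for } n\equiv 0\pmod 6,\ n\ge 12 .
\end{equation}
In Appendix~A we also need a result on graph packing.

\begin{theorem}(Sauer and Spencer, see \cite{sauer_spencer})
  \label{thm_sauer_spencer}
  Let $\Gamma_1,\Gamma_2$ be graphs on the same $v$ vertices with maximum degrees $\Delta_1,\Delta_2$. If $2\Delta_1\Delta_2<v$, then some permutation of the vertices maps $\Gamma_1$ to a graph that has no edge in common with $\Gamma_2$.
\end{theorem}

\subsection{Sets covered by few subcubes}
\label{subsec_subcubes}
Fix $0<p\le\frac12$ and put $\rho=(1-p)/p\ge 1$. Let $\mu_p$ be the probability measure on $\F_2^n$ under which the coordinates are independent and equal to $1$ with probability $p$. A \emph{subcube of codimension $c$} is obtained by prescribing $c$ coordinates.

\begin{definition}
  A set $B\subseteq\F_2^n$ is \emph{$(c,\varepsilon)$-small} if it can be covered by subcubes of codimension at most $c$ whose measures under $\mu_p$ add up to at most $\varepsilon$.
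\end{definition}

We write $B^+$ for the set of words at Hamming distance at most $1$ from $B$.

\begin{lemma}
  \label{lemma_small}
  Let $B\subseteq \F_2^n$ be $(c,\varepsilon)$-small.
  \begin{enumerate}
    \item[(a)] The set $B^+$ is $(c,(1+\rho c)\varepsilon)$-small.
    \item[(b)] For some permutation $\pi$ of the coordinates, $B\cap\pi B$ is $(2c,e^{\rho c^2/n}\varepsilon^2)$-small.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) For a subcube $K$, the set $K^+$ is the union of $K$ and the subcubes obtained by changing one prescribed coordinate. Each of these has measure at most $\rho\,\mu_p(K)$.

  (b) Let $K,K'$ be subcubes of the cover, possibly equal, with sets of prescribed coordinates $I,I'$. Then $K\cap\pi K'$ is empty or a subcube of codimension at most $2c$. Since $1/p=1+\rho$, we have
  \[
    \mu_p(K\cap \pi K')\le \mu_p(K)\,\mu_p(K')\,(1+\rho)^{|I\cap\pi I'|}.
  \]
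  For a uniformly random $\pi$, the expectation of the last factor is
  \[
    \sum_{D\subseteq I}\rho^{|D|}\Pr[D\subseteq\pi I']\le\sum_{D\subseteq I}\left(\frac{\rho c}{n}\right)^{|D|}\le e^{\rho c^2/n}.
  \]
  We sum over all pairs $(K,K')$ and choose a $\pi$ for which the sum does not exceed its expectation.
\end{proof}

\section{The coset construction for packings}
\label{sec_construction}

\begin{lemma}(cf.\ \cite{bsss,heinlein_kurz})
  \label{lemma_coset}
  Let $\varphi$ and $\psi$ be colorings of $J(n_1,w_1)$ and $J(n_2,w_2)$ with values in a set $\Omega$. Let $L$ be a Latin square whose rows and columns are indexed by $\Omega$. Then $(x,y)\mapsto L(\varphi(x),\psi(y))$ is an $|\Omega|$-coloring of $J(n_1,w_1)\times J(n_2,w_2)$.
\end{lemma}
\begin{proof}
  Two conflicting words of the product agree in one component and conflict in the other. So exactly one argument of $L$ changes.
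\end{proof}

If $\mathcal{A}_i$ and $\mathcal{B}_i$ are the color classes of $\varphi$ and $\psi$, then each new color class has the form $\bigcup_i\mathcal{A}_i\times\mathcal{B}_{\pi(i)}$ for a permutation $\pi$ of $\Omega$.

\subsection{Saving one class}
We split $J(2n,w)$ into the \emph{layers}
\[
  \mathcal{L}_j=J(n,j)\times J(n,w-j).
\]
Words from $\mathcal{L}_j$ and $\mathcal{L}_{j'}$ can conflict only if $|j-j'|\le 1$. Hence all layers with even $j$ can share one set of colors, and all layers with odd $j$ can share another. This doubling argument is well known, cf.\ \cite{etzion_bitan}. To make it work for all weights other than $1$ and $2n-1$, we need the following two lemmas.

\begin{lemma}
  \label{lemma_end}
  Let $n\equiv 0\pmod 6$, $n\ge 12$, and $w=n-1$. Let $P$, $Q$, $\{\omega\}$ be disjoint sets with $|P|=|Q|=n-1$. Then $\mathcal{L}_0\cup\mathcal{L}_1\cup\mathcal{L}_2$ has a coloring with values in $P\cup Q\cup\{\omega\}$ in which no word of $\mathcal{L}_2$ has a color from $P$.
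\end{lemma}

\begin{lemma}
  \label{lemma_12_5}
  $\chi(12,5)\le 11$.
\end{lemma}

The proofs are in Appendices~A and~B. Partitions of small Johnson graphs have been tabulated in \cite{brouwer_etzion,etzion_bitan}, and we claim no novelty for Lemma~\ref{lemma_12_5}. We include a partition that can be checked by hand.

\begin{theorem}
  \label{thm_seed}
  Let $n=12\cdot 2^\ell$ with $\ell\ge 0$. Then $\chi(n,w)\le n-1$ for all $w\notin\{1,n-1\}$. Consequently, there is an $(n-1)$-coloring of length $n$ with leave $\{10\dots0,\ 01\dots1\}$.
\end{theorem}
\begin{proof}
  Let $n=12$. For even $w$ we split the coordinates into two halves of size $6$. We have $\chi(6,j)\le 5$ for even $j$ and $\chi(6,j)\le 6$ for odd $j$. By Lemma~\ref{lemma_coset}, five colors suffice for the even layers and six further colors for the odd layers. The weights $3$ and $9$ are covered by (\ref{ie_triples}), and the weights $5$ and $7$ by Lemma~\ref{lemma_12_5}.

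  Now assume the statement for $n$ and consider $J(2n,w)$. Let $P$, $Q$, $\omega$ be as in Lemma~\ref{lemma_end}, so that there are $2n-1$ colors in total. Call $\mathcal{L}_j$ \emph{heavy} if $j$ or $w-j$ lies in $\{1,n-1\}$. By Lemma~\ref{lemma_coset}, a heavy layer has an $n$-coloring and every other layer has an $(n-1)$-coloring. We use $P$ for odd $j$ and $Q$ for even $j$, together with $\omega$ if the layer is heavy. This is a coloring unless two consecutive layers are heavy, which requires
  \[
    w\in\{1,\ 3,\ n-1,\ n+1,\ 2n-3,\ 2n-1\}.
  \]
  The weights $1$ and $2n-1$ are excluded, and the weights $3$ and $2n-3$ are covered by (\ref{ie_triples}). Up to complements, only $w=n-1$ remains.

  For $w=n-1$ the layers are $\mathcal{L}_0,\dots,\mathcal{L}_{n-1}$. Those with $3\le j\le n-4$ are not heavy, and we color them as before. We color $\mathcal{L}_0\cup\mathcal{L}_1\cup\mathcal{L}_2$ by Lemma~\ref{lemma_end}. This is compatible with $\mathcal{L}_3$, which uses only $P$. For $\mathcal{L}_{n-1}\cup\mathcal{L}_{n-2}\cup\mathcal{L}_{n-3}$ we apply Lemma~\ref{lemma_end} with the two halves interchanged and with $P$ and $Q$ interchanged. This is compatible with $\mathcal{L}_{n-4}$, which uses only $Q$. The induction is complete.

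  For the last statement, note that words of different weights never conflict. In each of the weights $1$ and $n-1$ we omit one word and give distinct colors to the other $n-1$ words.
\end{proof}

\subsection{A multilevel coset construction}
Next we combine many blocks. The usual way to do this is generalized concatenation, see \cite{phelps,zinoviev}: one records the sum of the colors of the blocks, and the syndrome of their parities with respect to a Hamming code. We modify this in one respect. A block that lies in the leave is colored by a reserve coloring, and its parity bit is inverted.

\begin{lemma}
  \label{lemma_multilevel}
  Let $\varphi$ and $\varphi'$ be $M$-colorings of length $n$ with leaves $B$ and $B'$, and let $N=2^k-1$. Then there is a $(2^kM)$-coloring of length $Nn$ whose leave $B^*$ consists of the words $(x_1,\dots,x_N)\in(\F_2^n)^N$ for which
  \begin{itemize}
    \item $x_i\in B\cap B'$ for some $i$, or
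    \item $x_i\in B$ and $x_j\in B^+$ for some $i<j$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Let both colorings take values in $\Z_M$, and let $v_1,\dots,v_N$ be the non-zero vectors of $\F_2^k$. For $u\in\F_2^n\setminus(B\cap B')$ we define $f(u)\in\Z_M$ and $t(u)\in\F_2$ by
  \[
    \big(f(u),t(u)\big)=
    \begin{cases}
      \big(\varphi(u),\ \wt(u)\big) & \text{if } u\notin B,\\
      \big(\varphi'(u),\ \wt(u)+1\big) & \text{if } u\in B.
    \end{cases}
  \]
  For $x\notin B^*$ we put
  \[
    \Phi(x)=\left(\sum_{i=1}^N f(x_i),\ \sum_{i=1}^N t(x_i)v_i\right)\in\Z_M\times\F_2^k .
  \]
  Suppose that $x,y\notin B^*$ conflict and that $\Phi(x)=\Phi(y)$. The two words differ in at most two blocks, and any two of the $v_i$ are linearly independent. Hence $t(x_i)=t(y_i)$ for all $i$.

  Assume first that $x$ and $y$ differ only in block $i$. Then $x_i$ and $y_i$ conflict. They have the same weight, so $t(x_i)=t(y_i)$ shows that both or neither of them lie in $B$. Thus $f(x_i)\ne f(y_i)$, which contradicts $\Phi(x)=\Phi(y)$.

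  Otherwise $x$ and $y$ differ in one coordinate of block $i$ and in one coordinate of block $j$, where $i<j$. The weights of $x_i$ and $y_i$ have different parities, so exactly one of $x_i,y_i$ lies in $B$. Likewise, exactly one of $x_j,y_j$ lies in $B$, so both of them lie in $B^+$. Therefore $x$ or $y$ belongs to $B^*$, again a contradiction.
\end{proof}

\begin{corollary}
  \label{cor_leave}
  In Lemma~\ref{lemma_multilevel}, let $B$ be $(c,\varepsilon)$-small and let $B\cap B'$ be $(2c,(1+\rho c)\varepsilon^2)$-small. Then $B^*$ is $\big(2c,2^{2k-1}(1+\rho c)\varepsilon^2\big)$-small.
\end{corollary}
\begin{proof}
  The set $B^*$ is a union of $N+\binom N2\le 2^{2k-1}$ sets, one for each index $i$ and one for each pair $i<j$. By assumption and by Lemma~\ref{lemma_small}(a), each of them is $(2c,(1+\rho c)\varepsilon^2)$-small.
\end{proof}

\begin{example}
  Let $\varphi$ be the coloring from Theorem~\ref{thm_seed} for $n=24$, and obtain $\varphi'$ by swapping the first two coordinates. Then $B\cap B'=\emptyset$. For $k=8$ we get a $5888$-coloring of length $6120$ that omits a fraction of at most $\binom{255}{2}\cdot 25\cdot 2^{-46}<2\cdot10^{-8}$ of all words.
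\end{example}

\section{Choices for the parameters of the construction}
\label{sec_parameters}

\subsection{Iterating the construction}
One application of Lemma~\ref{lemma_multilevel} multiplies the ratio of the length to the number of colors by $1-2^{-k}$. So $k$ has to grow from step to step, but slowly enough for the leave to keep shrinking. We increase it by one in each step. The same schedule appears in the iterated Hamming codes of Elias \cite{elias}.

\begin{definition}
  Let $0<\delta\le\frac12$, let $n_0=12\cdot2^\ell$ with $\ell\ge0$, and let $k$ be a positive integer. The pair $(n_0,k)$ is \emph{feasible for $\delta$} if there is a $\theta<1$ such that, for all $p\in[\delta,\frac12]$ and $\rho=(1-p)/p$,
  \begin{align}
    4\rho n_0&\le 2^k-1, \label{ie_feasible_1}\\
    2^{2k+2}(1+\rho n_0)\left(p(1-p)^{n_0-1}+p^{n_0-1}(1-p)\right)&\le\theta. \label{ie_feasible_2}
  \end{align}
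  Its \emph{gain} is
  \[
    \gamma=\frac{n_0}{n_0-1}\left(1-2^{1-k}\right).
  \]
\end{definition}

For the rest of this section we fix $\delta$, a feasible pair $(n_0,k)$, and $\theta$. We put $M_0=n_0-1$ and
\[
  n_{i+1}=(2^{k+i}-1)\,n_i,\qquad M_{i+1}=2^{k+i}M_i\qquad\text{for } i\ge 0 .
\]
These numbers do not depend on $p$, and
\begin{equation}
  \label{ie_ratio}
  \frac{n_i}{M_i}=\frac{n_0}{n_0-1}\prod_{j=0}^{i-1}\left(1-2^{-k-j}\right)\ge\gamma .
\end{equation}

\begin{lemma}
  \label{lemma_iteration}
  For each $p\in[\delta,\frac12]$ and each $i\ge 0$ there is an $M_i$-coloring of length $n_i$ whose leave $B_i$ satisfies $\mu_p(B_i)\le\theta^{2^i}$.
\end{lemma}
\begin{proof}
  Put $c_i=2^in_0$ and
  \[
    \varepsilon_0=p(1-p)^{n_0-1}+p^{n_0-1}(1-p),\qquad
    \varepsilon_{i+1}=2^{2(k+i)-1}(1+\rho c_i)\,\varepsilon_i^2 .
  \]
  We construct the colorings so that $B_i$ is $(c_i,\varepsilon_i)$-small. For $i=0$ we use Theorem~\ref{thm_seed}.

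  Given $B_i$, we claim that $B_i\cap\pi B_i$ is $(2c_i,(1+\rho c_i)\varepsilon_i^2)$-small for some permutation $\pi$ of the coordinates. For $i=0$, swapping the first two coordinates makes the intersection empty. For $i\ge1$, the sequence $c_i^2/n_i$ is decreasing, so (\ref{ie_feasible_1}) gives
  \[
    \frac{\rho c_i^2}{n_i}\le\frac{\rho c_1^2}{n_1}=\frac{4\rho n_0}{2^k-1}\le 1 .
  \]
  Since $e\le 1+\rho c_i$, the claim follows from Lemma~\ref{lemma_small}(b). Permuting the coordinates by $\pi$ turns our coloring into one with leave $\pi B_i$. Applied to these two colorings, with $k+i$ in place of $k$, Lemma~\ref{lemma_multilevel} and Corollary~\ref{cor_leave} give the coloring for $i+1$.

  It remains to estimate $\varepsilon_i$. Let $u_i=2^{2(k+i)+2}(1+\rho c_i)\varepsilon_i$. From $1+\rho c_{i+1}\le 2(1+\rho c_i)$ we get
  \[
    u_{i+1}\le 2^{2(k+i)+4}\cdot 2^{2(k+i)}(1+\rho c_i)^2\varepsilon_i^2=u_i^2 .
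  \]
  By (\ref{ie_feasible_2}) we have $u_0\le\theta$. Hence $\mu_p(B_i)\le\varepsilon_i\le u_i\le\theta^{2^i}$.
\end{proof}

\subsection{Passing to all lengths}
The lengths $n_i$ are sparse. We fill the gaps by one further concatenation, as Kabatyanskii and Panchenko \cite{kp} did for Hamming codes. The leave is now so small that no reserve coloring is needed.

\begin{lemma}
  \label{lemma_all_lengths}
  Let $(n_0,k)$ be feasible for $\delta$ with gain $\gamma$. As $n\to\infty$, we have
  \[
    \Aas(n)\ge(\gamma-o(1))\frac{2^n}{n}\qquad\text{and}\qquad A(n,4,w)\ge\frac{\gamma-o(1)}{n}\binom nw ,
  \]
  where the second bound holds uniformly for $\delta n\le w\le(1-\delta)n$.
\end{lemma}
\begin{proof}
  Let $i$ be the largest index with $n_i\le n^{1/3}$. Then $\log n<3\log n_{i+1}=O(i^2)$, so $\theta^{2^i}\le n^{-3}$ for large $n$. For $p\in[\delta,\frac12]$ let $\varphi$ be the coloring from Lemma~\ref{lemma_iteration}, with values in $\Z_{M_i}$.

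  Write $n=Nn_i+r$ with $0\le r<n_i$. We cut $x\in\F_2^n$ into blocks $x_1,\dots,x_N$ of length $n_i$ and blocks $x_{N+1},\dots,x_{N+r}$ of length $1$. Let $S$ be the set of words with $x_1,\dots,x_N\notin B_i$. Its complement has measure at most $N\theta^{2^i}\le n^{-2}$. On $S$ we define
  \[
    \Psi(x)=\left(\sum_{j=1}^N\varphi(x_j),\ \sum_{j=1}^{N+r}j\cdot\wt(x_j)\right)\in\Z_{M_i}\times\Z_{N+r+1}.
  \]
  For two words at distance $1$, the second components differ by some $\pm j\neq0$. For conflicting words that differ in two blocks $j\ne j'$, they differ by $\pm(j-j')\ne0$. For conflicting words that differ in a single block, the first components are different. So every fiber of $\Psi$ corrects one asymmetric error. By (\ref{ie_ratio}), the number of fibers is at most
  \[
    M_i(N+r+1)\le \frac{n_i}{\gamma}\left(\frac n{n_i}+n_i\right)\le\frac{n+n^{2/3}}{\gamma}.
  \]
  For $p=\frac12$, a largest fiber gives the bound on $\Aas(n)$.

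  For the second bound we may assume $w\le n/2$, and we choose $p=w/n$. Then $w$ is a most likely weight under $\mu_p$, so $\mu_p(J(n,w))\ge 1/(n+1)$. All words of weight $w$ have the same measure. Hence $S$ contains all but a fraction $(n+1)/n^2$ of $J(n,w)$, and we take a fiber with the largest number of words of weight $w$.
\end{proof}

\section{New lower bounds}
\label{sec_bounds}
We now exhibit feasible pairs. Table~\ref{table_bounds} compares the resulting asymptotic constants with the earlier ones. In it, $W_n=\binom{n}{\lfloor n/2\rfloor}$.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
quantity & old lower bound & new lower bound & upper bound\\
\hline
$n\,A(n,4,\lfloor n/2\rfloor)/W_n$ & $1$, \cite{graham_sloane} & $1.035$ & $2$, \cite{johnson}\\
$n\,\Aas(n)/2^n$ & $1$, \cite{vt} & $1.035$ & $2$, see \cite{klove}\\
$n\log_2(m_n)/W_n$ & $1$, \cite{graham_sloane,knuth} & $1.035$ & $2$, \cite{bpp}\\[2mm]
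\end{tabular}
\caption{Bounds as $n\to\infty$.}
\label{table_bounds}
\end{table}

\subsection{Weights close to $n/2$}

\begin{theorem}
  \label{thm_middle}
  For all sufficiently large $n$ and all $w$ with $0.49n\le w\le 0.51n$ we have
  \[
    A(n,4,w)\ge\frac{1.035}{n}\binom nw .
  \]
\end{theorem}
\begin{proof}
  We choose $\delta=0.49$, $n_0=24$, and $k=8$. For $p\in[\delta,\frac12]$ we have $\rho\le\frac{51}{49}$. So (\ref{ie_feasible_1}) holds and $1+24\rho<26$. Moreover,
  \[
    p(1-p)\left((1-p)^{22}+p^{22}\right)\le 2^{-24}\left(1.02^{22}+0.98^{22}\right)<2.2\cdot2^{-24}.
  \]
  The left side of (\ref{ie_feasible_2}) is therefore less than $26\cdot 2.2/64<0.9$, and the pair is feasible. Its gain is
  \[
    \gamma=\frac{24}{23}\cdot\frac{127}{128}=\frac{381}{368}>1.035,
  \]
  so the statement follows from Lemma~\ref{lemma_all_lengths}.
\end{proof}

\subsection{Arbitrary relative weights}

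\begin{theorem}
  \label{thm_all_weights}
  Let $0<\delta\le\frac12$. For all sufficiently large $n$ and all $w$ with $\delta n\le w\le(1-\delta)n$ we have
  \[
    A(n,4,w)\ge\left(1+\frac{\delta}{110\ln(1/\delta)}\right)\frac1n\binom nw .
  \]
\end{theorem}
\begin{proof}
  Put $\lambda=\ln(1/\delta)$. As $40\lambda/\delta>12$, there is an $n_0=12\cdot2^\ell$ with $40\lambda/\delta\le n_0<80\lambda/\delta$. Choose $k$ with $4n_0/\delta\le 2^k<8n_0/\delta$.

  For $p\in[\delta,\frac12]$ we have $\rho\le1/\delta-1$. This gives (\ref{ie_feasible_1}) and $1+\rho n_0\le n_0/\delta$. Furthermore,
  \[
    p(1-p)^{n_0-1}+p^{n_0-1}(1-p)\le(1-p)^{n_0-1}\le 2e^{-\delta n_0}\le 2\delta^{40}.
  \]
  Using $n_0/\delta<80\delta^{-3}$, we see that the left side of (\ref{ie_feasible_2}) is at most
  \[
    512\left(\frac{n_0}{\delta}\right)^3\delta^{40}\le512\cdot80^3\,\delta^{31}<2^{28}\cdot2^{-31}.
  \]
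  So the pair is feasible. Since $2^{1-k}\le 1/(4n_0)$, its gain satisfies
  \[
    \gamma\ge\frac{n_0-1/4}{n_0-1}>1+\frac{3}{4n_0}>1+\frac{\delta}{110\lambda},
  \]
  and Lemma~\ref{lemma_all_lengths} applies.
\end{proof}

For $w=\lceil\delta n\rceil$, the upper bound in (\ref{ie_classical}) shows that the factor in Theorem~\ref{thm_all_weights} cannot exceed $1/(1-\delta)\le1+2\delta$. So the excess over $1$ has the right order of magnitude up to the logarithm.

\begin{corollary}
  \label{cor_characterization}
  Let $w=w(n)$ satisfy $1\le w\le n-1$. Then $A(n,4,w)=(1+o(1))\frac1n\binom nw$ if and only if $\min\{w,n-w\}=o(n)$.
\end{corollary}
\begin{proof}
  If $\min\{w,n-w\}=o(n)$, we use (\ref{ie_classical}). Otherwise there is a $\delta>0$ such that Theorem~\ref{thm_all_weights} applies for infinitely many $n$.
\end{proof}

\subsection{Asymmetric errors and matroids}

\begin{theorem}
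  \label{thm_asymmetric}
  For all sufficiently large $n$ we have $\Aas(n)\ge1.035\cdot2^n/n$.
\end{theorem}
\begin{proof}
  Apply Lemma~\ref{lemma_all_lengths} to the feasible pair $(24,8)$ from the proof of Theorem~\ref{thm_middle}.
\end{proof}

Thus neither the Varshamov--Tenengolts codes nor the Constantin--Rao codes are asymptotically optimal for correcting one asymmetric error.

\begin{corollary}
  For all sufficiently large $n$ we have $\log_2m_n\ge\frac{1.035}{n}\binom{n}{\lfloor n/2\rfloor}$.
\end{corollary}
\begin{proof}
  For $0<w<n$, every subset of $J(n,w)$ without conflicting words is the set of non-bases of a sparse paving matroid of rank $w$, see \cite{bpp,knuth}. Taking all subsets of a largest code gives $m_n\ge2^{A(n,4,w)}$. Now apply Theorem~\ref{thm_middle}.
\end{proof}

\section{Conclusion}
\label{sec_conclusion}
We have determined the weights for which the Graham--Sloane bound for distance $4$ is asymptotically tight, and we have shown that the Varshamov--Tenengolts codes can be beaten by a constant factor. We have not determined the true constants in Table~\ref{table_bounds}, which may lie anywhere between $1.035$ and $2$. Our constant is limited mainly by the ratio $24/23$ of the initial coloring. The method of Section~\ref{sec_parameters} works for any initial coloring with a sufficiently small leave, so a better one of some fixed length would improve all three lower bounds.

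Our colorings cover almost all of $J(n,\lfloor n/2\rfloor)$, but not all of it. Is $\chi(n,\lfloor n/2\rfloor)\le(1-\eta)n$ for some $\eta>0$ and all large $n$? It would also be interesting to know whether the checksum constructions of \cite{graham_sloane} for larger distances can be improved in a similar way, and whether Lemma~\ref{lemma_multilevel} has an analog for packings of constant dimension codes.

\section*{Appendix A: Proof of Lemma~\ref{lemma_end}}
Put $m=n-1$, which is odd and at least $11$. We label the coordinates of each half by $\Omega=\Z_m\cup\{\infty\}$ and replace the second half of every word by its complement. Then $\mathcal{L}_j$ consists of the pairs $(X,Y)$ of subsets of $\Omega$ with $|X|=j$ and $|Y|=j+1$. Two pairs of the same layer conflict if they agree in one component and conflict in the other. The pairs $(X,Y)\in\mathcal{L}_j$ and $(X',Y')\in\mathcal{L}_{j+1}$ conflict if $X\subset X'$ and $Y\subset Y'$. There are no other conflicts.

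\medskip\noindent\emph{Step 1: two one-factorizations.}
By (\ref{ie_triples}) there is a coloring $\tau$ of the triples of $\Omega$ with values in $\Z_m$. For $b\in\Z_m$, the $m-1$ triples containing $\{\infty,b\}$ miss exactly one color. The triples through $\infty$ of a given color induce a matching on $\Z_m$. Since $m$ is odd, each color is missed by some $b$. So we can rename the colors in such a way that $b$ misses the color $b$. Then
\[
  T(b,b')=\tau(\{\infty,b,b'\}),\qquad T(b,\infty)=b\qquad(b,b'\in\Z_m,\ b\ne b')
\]
defines an $m$-coloring of the $2$-subsets of $\Omega$.

The map $b\mapsto T(0,b)$ is a permutation of $\Z_m\setminus\{0\}$ without fixed points. So the edges $\{b,T(0,b)\}$ form a graph $\Gamma$ of maximum degree at most $2$ on $m-1\ge10$ vertices. By Theorem~\ref{thm_sauer_spencer} there is a permutation $\alpha$ of $\Omega$, fixing $0$ and $\infty$, such that $\alpha\Gamma$ and $\Gamma$ are edge-disjoint. Setting $F(\alpha a,\alpha a')=\alpha T(a,a')$, we obtain a second $m$-coloring of the $2$-subsets of $\Omega$. It satisfies $F(b,\infty)=b$ for $b\in\Z_m$, and $F(0,b)\ne T(0,b)$ for $b\in\Z_m\setminus\{0\}$.

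For $b\in\Z_m\setminus\{0\}$ and $b'\in\Z_m\setminus\{b\}$, let $\sigma(b,b')$ be the unique element of $\Omega\setminus\{b\}$ with
\[
  F\big(b,\sigma(b,b')\big)=T(b,b').
\]
Then
\begin{equation}
  \label{eq_sigma}
  \sigma(b,0)\ne0\qquad\text{and}\qquad\sigma(b,b')\ne T(b,b').
\end{equation}
The first statement is $F(b,0)\ne T(b,0)$. The second holds because $F(b,t)\ne F(\infty,t)=t$ for all $t\in\Z_m\setminus\{b\}$.

\medskip\noindent\emph{Step 2: a Latin square.}
Call a pair $(b,a)\in(\Z_m\setminus\{0\})\times(\Omega\setminus\{0\})$ \emph{forbidden} if one of the following holds:
\begin{enumerate}
  \item[(F1)] $a=b$;
  \item[(F2)] $a=T(0,b)$;
  \item[(F3)] $F(0,a)=T(0,b)$;
  \item[(F4)] $a=\sigma(b,0)$;
  \item[(F5)] $a\notin\{b,\infty\}$ and $\sigma(a,b)=0$.
\end{enumerate}
Each of (F1), (F2), and (F3) describes a matching. Condition (F4) holds for one $a$ per $b$. Condition (F5) implies $T(a,b)=F(a,0)$, so it holds for at most one $b$ per $a$. No pair $(b,\infty)$ is forbidden, since $T(0,b)\notin\{0,b\}$.

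We claim that there is an injection $s\colon\Z_m\setminus\{0\}\to\Omega\setminus\{0\}$ such that no pair $(b,s(b))$ is forbidden. Otherwise Hall's theorem gives a product $S\times Z$ of forbidden pairs with $|S|+|Z|\ge m+1\ge12$. Both sets have at most $m-1$ elements, so both have at least two. Let $x\le y$ be their sizes. Counting forbidden pairs gives $xy\le3x+x+y$, i.e., $(x-1)(y-4)\le4$. But these two factors are positive integers with sum at least $7$, a contradiction.

After changing one value if necessary, we may assume that $s$ takes the value $\infty$. The rule $\pi(T(0,b))=F(0,s(b))$ defines an injection $\Z_m\setminus\{0\}\to\Z_m$ that takes the value $0$. By (F3), it extends to a permutation $\pi$ of $\Z_m$ without fixed points. Choose distinct colors $q_0,q_1\in Q$. A regular bipartite graph decomposes into perfect matchings. Hence there is a Latin square $L$ on $\Z_m$ with symbols $Q$ such that $L(t,t)=q_0$ and $L(\pi(t),t)=q_1$ for all $t$. Finally we put $\sigma(0,b)=s(b)$.

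\medskip\noindent\emph{Step 3: the coloring.}
We begin with two applications of Lemma~\ref{lemma_coset}. The word $(X,Y)\in\mathcal{L}_2$ gets the color $L(F(X),\tau(Y))\in Q$. On $\mathcal{L}_1$ we use a Latin square on $\Omega$ with symbols $P\cup\{\omega\}$ and with $\omega$ on the diagonal, so that $(\{a\},Y)$ gets the color $\omega$ exactly if $a=T(Y)$. Then we proceed as follows.
\begin{enumerate}
  \item[(i)] The words of $\mathcal{L}_1$ with color $\omega$ and $\infty\in Y$ are the words $e_b=(\{b\},\{\infty,b\})$, $b\in\Z_m$. We recolor $e_0$ with $q_1$ and all other $e_b$ with $q_0$.
  \item[(ii)] The words of $\mathcal{L}_2$ that conflict with $e_b$ and share its new color are
  \[
    r(b,b')=\big(\{b,\sigma(b,b')\},\{\infty,b,b'\}\big),\qquad b'\in\Z_m\setminus\{b\}.
  \]
  We recolor all of them with $\omega$.
  \item[(iii)] In $\mathcal{L}_0$, the word $(\emptyset,\{\infty\})$ gets the color $\omega$ and the word $(\emptyset,\{0\})$ gets $q_0$. The other $m-1$ words get distinct colors from $Q\setminus\{q_0\}$.
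\end{enumerate}

\noindent\emph{Step 4: verification.}
The color classes belonging to $P$ have not been changed.

Consider the colors from $Q$. Conflicting words within $\mathcal{L}_0$, or within $\mathcal{L}_2$, do not share such a color. In $\mathcal{L}_1$ these colors occur only on the $e_b$, which do not conflict with each other. The words of $\mathcal{L}_0$ that conflict with $e_b$ are $(\emptyset,\{\infty\})$ and $(\emptyset,\{b\})$, and by (iii) their colors differ from that of $e_b$. The conflicts of $e_b$ with $\mathcal{L}_2$ were resolved in (ii).

It remains to consider $\omega$. By (i), the word $(\emptyset,\{\infty\})$ conflicts with no word of color $\omega$. The only word of color $\omega$ in $\mathcal{L}_1$ that could conflict with $r(b,b')$ is $(\{T(b,b')\},\{b,b'\})$. It does not, because $T(b,b')\ne b$, and $T(b,b')\ne\sigma(b,b')$ by (\ref{eq_sigma}) or (F2).

Two of the words $r(b,b')$ that had the same color before (ii) do not conflict. So we only need to compare $r(0,b)$ with $r(a,a')$, where $a\ne0$. If their second components agree, then $(a,a')=(b,0)$. Their first components $\{0,s(b)\}$ and $\{b,\sigma(b,0)\}$ are then disjoint by (\ref{eq_sigma}), (F1), and (F4). If their first components agree, then $a=s(b)$ and $\sigma(a,a')=0$. We get $a\ne b$ from (F1), $a'\ne0$ from (\ref{eq_sigma}), and $a'\ne b$ from (F5). So the second components meet only in $\infty$. In neither case is there a conflict. \qed

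\section*{Appendix B: Proof of Lemma~\ref{lemma_12_5}}
We label the coordinates by $\F_{11}\cup\{\infty\}$ and let affine maps of $\F_{11}$ fix $\infty$. The group $H=\{1,3,4,5,9\}$ of non-zero squares acts by multiplication, with point orbits $\{0\}$, $\{\infty\}$, $H$, and $-H$. Hence all $4$-sets, and all $5$-sets other than $\pm H$, have trivial stabilizer in $H$.

To name the $H$-orbit of a set, we keep $\infty$, write $\ast$ for $0$, and replace every other element by its logarithm to the base $2$:
\[
  \begin{array}{c|cccccccccc}
    x & 1&2&3&4&5&6&7&8&9&10\\ \hline
    \log x & 0&1&8&2&4&9&7&3&6&5
  \end{array}
\]
An element of $H$ adds the same even number to all logarithms, modulo $10$. Among the five resulting increasing strings of digits we take the lexicographically smallest one.

\begin{table}[ht]
\centering
\small
$\begin{array}{llll}
Z & \text{orbit of } Z & X & \text{orbits of the $4$-subsets of } X\\ \hline
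0,1,2,9,10 & {\ast}0156 & 0,1,8,9,10 & 0356,\ {\ast}035,\ {\ast}036,\ {\ast}049,\ {\ast}079\\
0,1,3,8,10 & {\ast}0257 & 2,4,5,6,8 & 0127,\ 0129,\ 0179,\ 0279,\ 0579\\
0,1,2,3,5 & {\ast}0148 & 4,5,6,7,9 & 0136,\ 0138,\ 0168,\ 0247,\ 0257\\
0,6,8,9,10 & {\ast}0379 & 3,5,6,7,8 & 0156,\ 0159,\ 0169,\ 0349,\ 0359\\
1,2,4,7,8 & 01237 & 3,4,6,9,10 & 0147,\ 0148,\ 0178,\ 0269,\ 0347\\
3,4,7,9,10 & 01269 & 0,3,5,6,10 & 0145,\ {\ast}014,\ {\ast}015,\ {\ast}016,\ {\ast}017\\
1,2,5,6,8 & 01349 & 0,1,3,7,8 & 0259,\ {\ast}025,\ {\ast}029,\ {\ast}037,\ {\ast}059\\
3,5,6,9,10 & 01245 & 0,2,3,6,7 & 0139,\ {\ast}013,\ {\ast}019,\ {\ast}039,\ {\ast}135\\
\infty,1,2,9,10 & \infty0156 & \infty,1,2,4,5 & 0124,\ \infty012,\ \infty014,\ \infty024,\ \infty029\\
\infty,1,3,8,10 & \infty0257 & \infty,0,5,7,9 & {\ast}018,\ \infty018,\ \infty{\ast}01,\ \infty{\ast}02,\ \infty{\ast}03\\
\infty,0,1,2,8 & \infty{\ast}013 & \infty,0,1,7,10 & {\ast}057,\ \infty057,\ \infty{\ast}05,\ \infty{\ast}07,\ \infty{\ast}13\\
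\infty,0,3,9,10 & \infty{\ast}029 & \infty,5,6,7,10 & 0135,\ \infty013,\ \infty015,\ \infty035,\ \infty135\\
\infty,1,2,3,5 & \infty0148 & \infty,3,4,5,7 & 0256,\ \infty025,\ \infty026,\ \infty034,\ \infty049\\
\infty,6,8,9,10 & \infty0379 & \infty,6,8,9,10 & 0379,\ \infty037,\ \infty039,\ \infty079,\ \infty137\\
H & 02468 & H & 0246\\
-H & 13579 & -H & 1357\\[2mm]
\end{array}$
\caption{Base blocks for a partition of $J(12,5)$ into $11$ codes.}
\label{table_12_5}
\end{table}

Let $\mathcal{C}$ consist of the sets $hX$ with $h\in H$ and $X$ from Table~\ref{table_12_5}. The $72$ names in the last column are distinct. Since $H$ acts freely on $4$-sets, $\mathcal{C}$ has $14\cdot5+2=72$ members, and no two of them share four points. So $\mathcal{C}$ has minimum distance at least $4$.

As $4$ and $5$ are invertible modulo $11$, every $5$-set has $11$ distinct translates, and the finite elements of exactly one of them sum to zero. For $hX$ this translate is $hZ$, with $Z$ from the same row. By the second column, the $72$ sets $hZ$ are distinct. Hence the codes $\mathcal{C}+t$, $t\in\F_{11}$, are pairwise disjoint. Since $11\cdot72=\binom{12}{5}$, they partition $J(12,5)$. \qed

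\begin{thebibliography}{99}

\bibitem{albassam}
S.~Al-Bassam, R.~Venkatesan, and S.~Al-Muhammadi, \emph{New single asymmetric error-correcting codes}, IEEE Trans. Inform. Theory \textbf{43} (1997), 1619--1623.

\bibitem{bpp}
N.~Bansal, R.~A. Pendavingh, and J.~G. van~der Pol, \emph{On the number of matroids}, Combinatorica \textbf{35} (2015), 253--277.

\bibitem{brouwer_etzion}
A.~E. Brouwer and T.~Etzion, \emph{Some new distance-4 constant weight codes}, Adv. Math. Commun. \textbf{5} (2011), 417--424.

\bibitem{bsss}
A.~E. Brouwer, J.~B. Shearer, N.~J.~A. Sloane, and W.~D. Smith, \emph{A new table of constant weight codes}, IEEE Trans. Inform. Theory \textbf{36} (1990), 1334--1380.

\bibitem{constantin_rao}
S.~D. Constantin and T.~R.~N. Rao, \emph{On the theory of binary asymmetric error correcting codes}, Inform. and Control \textbf{40} (1979), 20--36.

\bibitem{elias}
P.~Elias, \emph{Error-free coding}, Trans. IRE Prof. Group Inform. Theory \textbf{4} (1954), 29--37.

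\bibitem{etzion_bitan}
T.~Etzion and S.~Bitan, \emph{On the chromatic number, colorings, and codes of the Johnson graph}, Discrete Appl. Math. \textbf{70} (1996), 163--175.

\bibitem{graham_sloane}
R.~L. Graham and N.~J.~A. Sloane, \emph{Lower bounds for constant weight codes}, IEEE Trans. Inform. Theory \textbf{26} (1980), 37--43.

\bibitem{grassl}
M.~Grassl, P.~W. Shor, G.~Smith, J.~Smolin, and B.~Zeng, \emph{New constructions of codes for asymmetric channels via concatenation}, IEEE Trans. Inform. Theory \textbf{61} (2015), 1879--1886.

\bibitem{heinlein_kurz}
D.~Heinlein and S.~Kurz, \emph{Coset construction for subspace codes}, IEEE Trans. Inform. Theory \textbf{63} (2017), 7651--7660.

\bibitem{johnson}
S.~M. Johnson, \emph{A new upper bound for error-correcting codes}, IRE Trans. Inform. Theory \textbf{8} (1962), 203--207.

\bibitem{kp}
G.~A. Kabatyanskii and V.~I. Panchenko, \emph{Unit sphere packings and coverings of the Hamming space}, Problems Inform. Transmission \textbf{24} (1988), 261--272.

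\bibitem{klove}
T.~Kl{\o}ve, \emph{Error correcting codes for the asymmetric channel}, Report, University of Bergen, 1981 (updated 1995).

\bibitem{knuth}
D.~E. Knuth, \emph{The asymptotic number of geometries}, J. Combin. Theory Ser. A \textbf{16} (1974), 398--400.

\bibitem{lu}
J.~X. Lu, \emph{On large sets of disjoint Steiner triple systems I--VI}, J. Combin. Theory Ser. A \textbf{34} (1983), 140--182, and \textbf{37} (1984), 136--192.

\bibitem{phelps}
K.~T. Phelps, \emph{A general product construction for error correcting codes}, SIAM J. Algebraic Discrete Methods \textbf{5} (1984), 224--228.

\bibitem{pul_etzion}
C.~L.~M. van Pul and T.~Etzion, \emph{New lower bounds for constant weight codes}, IEEE Trans. Inform. Theory \textbf{35} (1989), 1324--1329.

\bibitem{sauer_spencer}
N.~Sauer and J.~Spencer, \emph{Edge disjoint placement of graphs}, J. Combin. Theory Ser. B \textbf{25} (1978), 295--302.

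\bibitem{teirlinck}
L.~Teirlinck, \emph{A completion of Lu's determination of the spectrum for large sets of disjoint Steiner triple systems}, J. Combin. Theory Ser. A \textbf{57} (1991), 302--305.

\bibitem{vt}
R.~R. Varshamov and G.~M. Tenengolts, \emph{Codes which correct single asymmetric errors}, Avtomat. i Telemekh. \textbf{26} (1965), 288--292.

\bibitem{zinoviev}
V.~A. Zinoviev, \emph{Generalized concatenated codes}, Problemy Peredachi Informatsii \textbf{12} (1976), no.~1, 5--15.

\end{thebibliography}

\end{document}
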